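\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{Online Hitting Set for Axis-Aligned Squares via Two Sorted Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $P$ of $n$ points in the plane is known in advance. Axis-aligned rectangles of aspect ratio at most $\varrho$ are revealed one by one, and each must be hit at once by an irrevocably chosen point of $P$. De, Singh, and T\'oth used balanced box decomposition trees to obtain a deterministic $O(\varrho\log n)$-competitive algorithm for this problem. We give a short proof of their theorem from first principles. We sort $P$ in Z-order and in the mirrored Z-order, cut both lists into blocks, and buy the extremal points of every block. A rectangle that avoids these points has all its points of $P$ in $O(\varrho)$ blocks, and the algorithm cuts those blocks in half. The same argument recovers the $O(k^2\log n)$ bound for positive homothets of a $k$-gon.
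\end{abstract}

\section{Introduction}\label{sec:intro}

A \defn{hitting set} for a family of subsets of a ground set $P$ is a subset of $P$ that meets every member of the family. In the geometric form of the problem, $P$ consists of $n$ points in the plane, and the subsets are cut out by shapes such as disks or squares.

We consider the \defn{online} version. The algorithm is given $P$, and then receives objects $S_1,S_2,\ldots,S_m$ one at a time, each containing a point of $P$. It maintains a set $H\subseteq P$, which may grow but never shrink, and which must meet $S_i$ before $S_{i+1}$ is revealed. Let $\opt\subseteq P$ be a smallest hitting set for the whole sequence. The algorithm is \defn{$c$-competitive} if $|H|\le c\,|\opt|$ at the end of every sequence.

\subsection{Related Previous Work}

The general algorithm of Alon et al.~\cite{Alon} is $O(\log^2 n)$-competitive whenever the objects cut out only polynomially many subsets of $P$, as rectangles do. Even and Smorodinsky~\cite{ES} showed that the optimal ratio is $\Theta(\log n)$ for intervals, half-planes, and congruent disks. Their lower bound for intervals applies to squares as well, by placing $P$ on a horizontal line.

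For squares, Khan et al.~\cite{Khan} achieved the ratio $O(\log N)$ when all coordinates are integers in $[0,N)$. De, Singh, and T\'oth~\cite{DST25} obtained the same ratio for bottomless rectangles. In a second paper~\cite{DST26}, they removed the dependence on $N$ for squares and for rectangles of bounded aspect ratio; this is Theorem~\ref{thm:main} below. Recently, Zhou, Cao, and Zhang~\cite{ZCZ} achieved the expected ratio $O(\log n)$ for arbitrary disks, and for all range spaces with hereditarily sparse Delaunay graphs. Their algorithm is randomized, so it does not yield Theorem~\ref{thm:main}.

\subsection{Our Contribution}

We give a new proof of the main result of~\cite{DST26}. A rectangle has \defn{aspect ratio} at most $\varrho$ if neither of its sides is more than $\varrho$ times as long as the other.

\begin{theorem}[De, Singh, and T\'oth~\cite{DST26}]\label{thm:main}
Let $P\subset\IR^2$ be a set of $n\ge2$ points, and let $\varrho\ge1$. Online hitting set for $P$ and axis-aligned rectangles of aspect ratio at most $\varrho$ admits a deterministic algorithm with competitive ratio $O(\varrho\log n)$.
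\end{theorem}

Our proof uses no outside result. The algorithm does not need to know $\varrho$, and the points need not be in general position. We also recover the second theorem of that paper.

\begin{theorem}[De, Singh, and T\'oth~\cite{DST26}]\label{thm:polygon}
Let $P\subset\IR^2$ be a set of $n\ge2$ points, and let $M$ be a polygon with $k$ vertices. Online hitting set for $P$ and positive homothets of $M$ admits a deterministic algorithm with competitive ratio $O(k^2\log n)$.
\end{theorem}

\smallskip\noindent\defn{Technical highlights.}
The proof in~\cite{DST26} (we refer to its arXiv version of October 2025) needs a space partition that has both logarithmic depth and fat cells. It takes the BBD tree of Arya et al.~\cite{Arya}, whose cells are boxes with a hole. It then uses a lemma on crossed cells, four lemmas on extremal points, and six cases for the position of a rectangle relative to a cell.

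We use no space partition of this kind. Our ``cells'' are runs of consecutive points in a sorted list, so they are balanced simply by cutting at the median, and their shape is never examined. What makes this possible is the choice of the list. Near a corner of a rectangle, a point can fail to be in the rectangle by crossing the horizontal side or by crossing the vertical side. In a suitable Z-order, all points that cross only the one side precede all points that cross only the other, so at most one run contains points of both kinds (Lemma~\ref{lem:cover}). One Z-order serves two opposite corners, and its mirror image serves the other two.

Several ingredients are borrowed. From~\cite{DST26} we keep the overall plan: buy the extremal points of a partition that is refined on demand, and charge each step to a refinement around a point of $\opt$. Extremal points of quadtree-based cells were used earlier by Khan et al.~\cite{Khan}, and by Chan, Nekrich, and Smid~\cite{CNS} for reporting points in fat rectangles. Lowest points of repeatedly halved intervals are the tool for bottomless rectangles in~\cite{DST25}. The Z-order is due to Morton~\cite{Morton}, and its two properties in Lemma~\ref{lem:z} are standard; see, e.g.,~\cite{TH,CHJ}. Replacing a quadtree by a few sorted lists is a familiar idea for proximity problems~\cite{CHJ}. To our knowledge, Lemma~\ref{lem:cover} and the resulting algorithm are new.

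\smallskip\noindent\defn{Organization.}
Section~\ref{sec:pre} defines the two lists, Section~\ref{sec:cover} contains the geometric lemma, and Section~\ref{sec:alg} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:gen} proves Theorem~\ref{thm:polygon} and notes that the factor $\varrho$ can be lowered to $\log(2\varrho)$. Section~\ref{sec:concl} lists two open questions.

\section{Notation and Preliminaries}\label{sec:pre}

Input rectangles are closed and axis-aligned, and have positive side lengths. Logarithms are to base~2. A \defn{dyadic square} is a set $[is,(i+1)s)\times[js,(j+1)s)$, where $i,j\in\mathbb{Z}$ and $s$ is an integer power of~2. It is the disjoint union of four dyadic squares of side $s/2$, its \defn{children}. After a translation, we may assume that $P$ lies in a dyadic square $Q_0$.

\medskip\noindent\defn{Two Z-orders.}
We arrange $P$ in two lists $L_1$ and $L_2$ by a recursion that starts at $Q_0$. If a square contains at most one point of $P$, its list is trivial. Otherwise we concatenate the lists of its four children in the following order:
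\[
L_1:\ \begin{array}{|c|c|}\hline 1&2\\\hline 3&4\\\hline\end{array}
\qquad\qquad
L_2:\ \begin{array}{|c|c|}\hline 2&1\\\hline 4&3\\\hline\end{array}\ .
\]
We say that $p$ is \defn{northwest} of $q$ if $x(p)<x(q)$ and $y(p)>y(q)$, and \defn{northeast} of $q$ if $x(p)>x(q)$ and $y(p)>y(q)$.

\begin{lemma}\label{lem:z}
{\rm(i)} For every dyadic square $Q$, the points of $P\cap Q$ are consecutive in both lists.

\noindent{\rm(ii)} Let $p,q\in P$. If $p$ is northwest of $q$, then $p$ precedes $q$ in $L_1$. If $p$ is northeast of $q$, then $p$ precedes $q$ in $L_2$.
\end{lemma}
\begin{proof}
(i) If $|P\cap Q|\ge2$, then either $Q$ contains $Q_0$ or the recursion visits $Q$.

(ii) The points lie in different children of the smallest dyadic square that contains both. If these children are in different rows, then $p$ is in the top row, which is listed first. If they are in the same row, then $p$ is in the left child in the northwest case, and in the right child in the northeast case. These are listed first in $L_1$ and $L_2$, respectively.
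\end{proof}

\noindent\defn{Blocks.}
A \defn{block} of a list is a nonempty set of consecutive points in that list. For each block we fix a leftmost, a rightmost, a lowest, and a highest point, breaking ties arbitrarily. These are its (at most four) \defn{extremal points}.

\section{A Rectangle amid Blocks of the Z-Orders}\label{sec:cover}

\begin{lemma}\label{lem:cover}
Let $\cB_1$ and $\cB_2$ be partitions of $L_1$ and $L_2$, respectively, into blocks. Let $S$ be a rectangle of aspect ratio at most $\varrho$ that contains no extremal point of any of these blocks. Then $P\cap S$ can be covered by at most $36\varrho$ of the blocks.
\end{lemma}
\begin{proof}
Let $h$ be the length of a shorter side of $S$, and let $s$ be the power of~2 with $s\le h<2s$. An interval of length $\ell$ meets fewer than $\ell/s+2$ of the intervals $[is,(i+1)s)$. Hence $S$ meets at most $3(2\varrho+2)\le12\varrho$ dyadic squares of side $s$. Fix one such square $Q$. We cover $P\cap S\cap Q$ by at most three blocks.

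Since $s\le h$, the square $Q$ cannot extend both to the left and to the right of $S$, nor both above and below it. So within $Q$, the rectangle $S$ is described by one inequality on $x$ and one on $y$. Suppose first that
\[
S\cap Q=\{(x,y)\in Q:\ x\le a \text{ and } y\le b\},
\]
and consider the blocks of $\cB_1$ that meet $S\cap Q$. By Lemma~\ref{lem:z}(i), any of them that is not contained in $Q$ contains the first or the last point of $P\cap Q$ in $L_1$. There are at most two such blocks.

Now let $B\in\cB_1$ be contained in $Q$ and have a point $p\in S$; see Figure~\ref{fig:corner}. Its leftmost point $u_B$ satisfies $x(u_B)\le x(p)\le a$, and its lowest point $v_B$ satisfies $y(v_B)\le y(p)\le b$. Both lie in $Q\setminus S$, so each violates the other inequality:
\[
x(u_B)\le a<x(v_B)\qquad\text{and}\qquad y(u_B)>b\ge y(v_B).
\]
If $B'\ne B$ were another such block, then $u_B$ would be northwest of $v_{B'}$, and $u_{B'}$ northwest of $v_B$. By Lemma~\ref{lem:z}(ii), each of the disjoint blocks $B$ and $B'$ would precede the other in $L_1$, which is absurd. So there is at most one such block, and at most three blocks in all.

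The other directions of the inequalities are symmetric. Take the rightmost point for $u_B$ if the first inequality is $x\ge a$, and the highest point for $v_B$ if the second is $y\ge b$. Use $\cB_1$ if the two inequalities have the same direction. Otherwise use $\cB_2$, with northeast in place of northwest.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\fill[gray!25] (0,0) rectangle (2.4,2);
\draw[thick] (0,0) rectangle (4,4);
\draw[dashed] (2.4,0) node[below]{$x=a$} -- (2.4,4);
\draw[dashed] (0,2) node[left]{$y=b$} -- (4,2);
\node at (.8,.4) {$S\cap Q$};
\node at (3.6,3.6) {$Q$};
\fill (1.7,1.4) circle (2pt) node[left]{$p$};
\fill (.7,2.8) circle (2pt) node[above]{$u_B$};
\fill (3.2,.7) circle (2pt) node[above]{$v_B$};
\end{tikzpicture}
\caption{In $L_1$, all points of the upper left region precede all points of the lower right region. At most one block of $\cB_1$ can meet both regions.}
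\label{fig:corner}
\end{figure}

\section{Online Algorithm and Competitive Analysis}\label{sec:alg}

\subsection{Online Algorithm}

Besides $H$, the algorithm keeps partitions $\cB_1$ and $\cB_2$ of the two lists into blocks, with the invariant that \emph{$H$ contains the extremal points of all current blocks}. Initially each list is a single block, and the (at most four) extremal points of $P$ are placed in $H$ just before the first rectangle is processed.

A rectangle that already meets $H$ on arrival is ignored. Any other rectangle $S$ is called \defn{unhit}. By the invariant, Lemma~\ref{lem:cover} applies to it, and we proceed as follows.
\begin{enumerate}
\item Let $\cF$ be the family of blocks covering $P\cap S$ that is constructed in Lemma~\ref{lem:cover}.
\item Cut each $B\in\cF$ into two blocks of sizes $\lceil |B|/2\rceil$ and $\lfloor |B|/2\rfloor$, and add their extremal points to $H$.
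\item Add one point of $P\cap S$ to $H$.
\end{enumerate}
Step~2 is well defined: each $B\in\cF$ has a point in $S$ and an extremal point outside $S$, so $|B|\ge2$. Step~2 restores the invariant, and Step~3 ensures that $S$ is hit.

\subsection{Competitive Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every point $p\in P$ belongs to one block of $\cB_1$ and one block of $\cB_2$. Whenever an unhit rectangle contains $p$, at least one of these two blocks is in $\cF$ and is halved. In each list, the block of $p$ can be halved at most $\lceil\log n\rceil$ times. Thus $p$ lies in at most $2\lceil\log n\rceil$ unhit rectangles.

Every rectangle contains a point of $\opt$, so there are at most $2\lceil\log n\rceil\,|\opt|$ unhit rectangles. Each of them adds at most $8\cdot36\varrho+1\le289\varrho$ points to $H$. Therefore
\[
|H|\ \le\ 4+578\,\varrho\,\lceil\log n\rceil\,|\opt|\ =\ O(\varrho\log n)\cdot|\opt|.\qedhere
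\]
\end{proof}

\section{Generalizations to Thin Rectangles and Homothets of Polygons}\label{sec:gen}

The dependence on $\varrho$ can be reduced by grouping the rectangles according to their shape. This routine step works with any algorithm for the case $\varrho=2$, including that of~\cite{DST26}.

\begin{corollary}
The competitive ratio in Theorem~\ref{thm:main} can be improved to $O(\log(2\varrho)\log n)$.
\end{corollary}
\begin{proof}
Put a rectangle in class $j\in\mathbb{Z}$ if its width divided by its height lies in $[2^j,2^{j+1})$. At most $2\lceil\log\varrho\rceil+1$ classes occur. The map $(x,y)\mapsto(2^{-j}x,y)$ turns class $j$ into rectangles of aspect ratio at most~2. For each class, run a separate copy of the algorithm on the corresponding image of $P$. Since $\opt$ hits every class, each copy chooses $O(\log n)\cdot|\opt|$ points.
\end{proof}

A \defn{positive homothet} of a polygon $M$ is a set $\lambda M+z$ with $\lambda>0$ and $z\in\IR^2$. We reduce to parallelograms as in~\cite{DST26}.

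\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
A polygon with $k$ vertices and $g$ holes has a triangulation with $k+2g-2=O(k)$ triangles~\cite[Lemma~5.2]{ORourke}. A triangle is the union of three parallelograms, each spanned by one vertex and the three midpoints of the sides. Hence $M=M_1\cup\dots\cup M_t$ for $t=O(k)$ parallelograms $M_j$.

For each $j$, choose affine coordinates in which $M_j$, and hence each of its positive homothets, is an axis-aligned square. Maintain two lists and their partitions in each of these $t$ coordinate systems, with one common set $H$ that contains the extremal points of all blocks. Initially $|H|\le4t$.

If $S=\lambda M+z$ arrives unhit, then no piece $\lambda M_j+z$ meets $H$. Perform Steps~1 and~2 for every piece in its own coordinate system, and add one point of $P\cap S$. This costs $O(t)$ points. For every $p\in P\cap S$, it halves at least one of the $2t$ blocks containing $p$. So at most $2t\lceil\log n\rceil\,|\opt|$ objects arrive unhit, and $|H|=O(t^2\log n)\cdot|\opt|$.
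\end{proof}

\section{Conclusions}\label{sec:concl}

Two sorted lists and repeated halving suffice for the optimal competitive ratio for axis-aligned squares. Lemma~\ref{lem:cover} relies on the fact that a corner of a rectangle is defined by only two inequalities, which a linear order can separate. A corner of a cube is defined by three, and our argument does not settle the question from~\cite{DST26} of whether the ratio $O(\log n)$ is attainable for axis-aligned cubes in $\IR^3$. It would also be interesting to match the randomized bound for disks~\cite{ZCZ} by an equally simple deterministic algorithm.

\end{document}
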